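# Freezing of the zero-temperature dynamics in the finite spherical model with non-reciprocal interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the late-time dynamics of the zero-temperature spherical model with $N$ spins and couplings from the real elliptic ensemble, for every symmetry parameter $|\eta|<1$. We prove that the autocorrelation function has a sharp transition at the waiting time $t_*=\sqrt{N\ln N/[2(1-\eta^2)]}$. At $t_w=\beta t_*$ with $0<\beta\le1$ it is self-averaging, and it decays as a Gaussian over a time of order $\sqrt{t_w}$. For $\beta>1$ aging stops and self-averaging is lost. The correlation becomes a random sum of undamped cosines, with Gaussian frequencies and Poisson–Dirichlet weights of index $1/\beta$. For $t_w\gg t_*$ the system moves on a limit cycle with period of order $(N\ln N)^{1/4}$. This includes $0\le\eta<1$, where the infinite system does not oscillate.

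## 1. Introduction

Large systems of randomly interacting units, such as networks of neurons or communities of species, are usually solved by sending the number $N$ of units to infinity at fixed time. Long times are considered only afterwards. For a finite system one needs to know how long this description lasts and what replaces it.

The spherical model is a natural place to ask this question. With symmetric couplings the infinite system ages forever [1]. A finite system leaves the aging regime at times of order $N^{2/3}$, loses self-averaging, and falls into a ground state [2,3].

Non-reciprocal couplings change the picture. Crisanti and Sompolinsky [4] found that they remove the spin-glass phase at positive temperature; see [5,6] for recent work on the noisy dynamics. Oscillating aging occurs in a different model, made of two non-reciprocally coupled symmetric glasses [7,8]. At zero temperature, Stariolo and Metz [9] obtained the two-time correlation and response at $N=\infty$, using the eigenvector correlations of [10]. They found exponential decay at large time differences, with damped oscillations only for $\eta<0$. They also raised the question of how the fixed points affect the dynamics.

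Less is known for times that grow with $N$. Erdős, Krüger and Renfrew [11] controlled the norm of the underlying linear flow up to times $N^c$, for a small $c>0$. Closest to our problem, Seleznova and Dörnemann [12] studied the Frobenius norm of the $k$-th power of a complex Ginibre matrix. They showed that it is self-averaging for $k\ll\sqrt{N\ln N}$, and that its normalised $p$-th moment departs from one at $k^2\simeq(N/p)\ln N$. The order of magnitude of $t_*$ thus already appears there, as a moment threshold for a one-time quantity. Poisson statistics of the rightmost eigenvalues are known for the complex elliptic ensemble [13] and the real Ginibre ensemble [14].

Here we obtain the limit law of the two-time correlation on the scale $t_*$ and at all later times. We show that the eigenmodes behave like the levels of Derrida's random energy model [15,16], with the waiting time as inverse temperature. The main difficulty is that the eigenvectors are not orthogonal and the eigenvalue condition numbers diverge with $N$. Extreme-value statistics alone therefore do not determine the dynamics.

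Section 2 defines the model and states the theorem. Section 3 reduces the dynamics to a sum of random weights, and section 4 evaluates this sum in each regime. Section 5 discusses the results. The appendices prove the random-matrix estimates.

## 2. The model and its time scales

The state $S(t)\in\mathbb R^N$ obeys
$$\dot S=JS-\Lambda(t)S,\qquad \|S\|^2=N,\tag{1}$$
where $\Lambda$ enforces the constraint. The matrix $J$ is real, centred and Gaussian, with
$$\mathbb E[J_{ij}J_{kl}]=(\delta_{ik}\delta_{jl}+\eta\,\delta_{il}\delta_{jk})/N.\tag{2}$$
We fix $|\eta|<1$ and take $N$ even. Reference [9] sets the diagonal to zero. We keep it, so that the ensemble is orthogonally invariant. The initial state is uniform on the sphere and independent of $J$. We study $C_N(t,t')=S(t)\cdot S(t')/N$, and we write
$$\sigma^2=1-\eta^2,\qquad \kappa=\frac{1+\eta}{(1-\eta)^2},\qquad t_*=\sqrt{\frac{N\ln N}{2\sigma^2}},\qquad d_*=\frac{\sigma^2t_*}{2N}.\tag{3}$$
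Note that $t_*d_*=2Nd_*^2/\sigma^2=\frac14\ln N$.

The infinite system provides a point of comparison. According to [9], $C(t,t')=W(t,t')/\sqrt{W(t,t)W(t',t')}$, where
$$W(t_w+\tau,t_w)=(1+\eta^2)I_0(\Psi)-2\eta\left[1+2(1-\eta)^2\tau^2/\Psi^2\right]I_2(\Psi)+\dots$$
and $\Psi^2=(1+\eta)^2(2t_w+\tau)^2-(1-\eta)^2\tau^2$. The omitted Bessel series is exponentially smaller when $\tau=O(\sqrt{t_w})$. In that range $\Psi=(1+\eta)(2t_w+\tau)-\tau^2/(4\kappa t_w)+o(1)$, so
$$\lim_{t_w\to\infty}C\big(t_w+u\sqrt{2\kappa t_w},\,t_w\big)=e^{-u^2/2}.\tag{4}$$
The plateau of the infinite system therefore ends at $\tau\sim\sqrt{t_w}$, rather than at $\tau\sim t_w$. This behaviour is called sub-aging.

To state our result, let $\Gamma_1<\Gamma_2<\dots$ be a unit-rate Poisson process on $(0,\infty)$. For $\beta>1$, the numbers $\pi_j=\Gamma_j^{-\beta}/\sum_i\Gamma_i^{-\beta}$ are the Poisson–Dirichlet weights of index $1/\beta$ [17]. Let $\omega_1,\omega_2,\dots$ be independent standard normal variables, independent of the weights.

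**Theorem.** *Let $N\to\infty$ with $t_w/t_*\to\beta\in(0,\infty]$, and put $\tau=u\sqrt{2\kappa\min(t_w,t_*)}$. As a random function of $u\ge0$, in the topology of locally uniform convergence,*
$$C_N(t_w+\tau,t_w)\ \Longrightarrow\ \begin{cases}e^{-u^2/2},&0<\beta\le1,\\ \sum_j\pi_j\cos(\omega_ju),&1<\beta<\infty,\\ \cos(\omega_1u),&\beta=\infty.\end{cases}\tag{5}$$
*Moreover, with probability tending to one, $S(t)$ approaches a periodic orbit on a great circle as $t\to\infty$. Its period, divided by $2\pi\sqrt{2\kappa t_*}$, converges in law to $1/|\omega_1|$.*

Below, "w.h.p." means with probability tending to one. The constants $c,C>0$ do not depend on $N$.

## 3. Solution of the dynamics at finite size

In this section $\beta$ is finite.

### 3.1. Expansion in eigenmodes

Let $v$ be a Gaussian vector with covariance $I/N$. Then $S(t)=\sqrt N\phi(t)/\|\phi(t)\|$, with
$$\phi(t)=\sum_\lambda e^{t(\lambda-1-\eta)}\,\Pi_\lambda v,\qquad \Pi_\lambda v=\sqrt{O_\lambda/N}\;g_\lambda R_\lambda .\tag{6}$$
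Here $\Pi_\lambda$ is the spectral projector of the eigenvalue $\lambda$, and $O_\lambda=\|\Pi_\lambda\|^2$ is its self-overlap. The right and left eigenvectors $R_\lambda,L_\lambda$ have unit norm and $L_\lambda^\dagger R_\lambda>0$. Given $J$, the variables $g_\lambda=\sqrt NL_\lambda^\dagger v$ are jointly Gaussian with $\mathbb E|g_\lambda|^2=1$.

For $z=x+iy$, put $X=x-1-\eta$ and
$$\varrho=\frac{x^2}{(1+\eta)^2}+\frac{y^2}{(1-\eta)^2},\qquad d=\frac{1+\eta}{2}(\varrho-1)=X+\frac{X^2}{2(1+\eta)}+\frac{\kappa y^2}{2}.$$
The limiting spectrum is the ellipse $d\le0$. The amplitude of a mode at the waiting time is $a_\lambda=e^{t_wX_\lambda}\|\Pi_\lambda v\|$.

Set
$$b=\min(\beta,1),\quad \epsilon=b/4,\quad \gamma=\epsilon^2/8,\quad \Delta=N^{-1/2}\ln^2N,\quad y_0=N^{-1/2+\gamma}.$$
The far region is $\mathcal F=\{X<-\Delta\}$. The tip is $\mathcal B=\{X\ge-\Delta,\ d\le\Delta\}$, which has area $N^{-3/4+o(1)}$. Up to complex conjugation, the tip consists of three parts:

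- the neighbourhood of the real axis, $\mathcal A=\mathcal B\cap\{|y|<y_0\}$;
- the inner part, $\mathcal I=\mathcal B\cap\{y\ge y_0,\ d\le\epsilon d_*\}$;
- the exterior part, $\mathcal E=\mathcal B\cap\{y\ge y_0,\ d>\epsilon d_*\}$.

### 3.2. Eigenvalues and eigenvectors near the tip

Let $\rho_k$ be the $k$-point correlation function of the eigenvalues in the open upper half-plane. Let $\mathbb E_z$ denote expectation conditioned on an eigenvalue at $z$. The following lemmas are proved in the appendices.

**Lemma 1.** *(a) W.h.p. $\|J\|\le3$, all eigenvalues lie in $\mathcal F\cup\mathcal B$, and none in $\mathcal A$ has $d>\epsilon d_*$.*

*(b) One has $\rho_1\le CN$. Uniformly in $\mathcal E$, for some $c_1(\eta)>0$,*
$$\rho_1=(c_1+o(1))\,\sqrt N\,d^{-1}e^{-2Nd^2/\sigma^2}.\tag{7}$$

*(c) For points of $\mathcal I\cup\mathcal E$ with all ratios $y_i/y_j\le K$, one has $\rho_k\le C_{k,K}\prod_i\rho_1(z_i)$. If they also lie in $\mathcal E$ and $|y_i-y_j|\ge y_0$ for $i\ne j$, then $\rho_k=(1+o(1))\prod_i\rho_1(z_i)$ uniformly.*

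**Lemma 2.** *W.h.p., all distinct non-real eigenvalues satisfy*
$$|R_\lambda^\dagger R_{\lambda'}|,\ |L_\lambda^\dagger L_{\lambda'}|\le\frac{\ln N}{\sqrt N\,|\lambda-\lambda'|}.$$

**Lemma 3.** *(a) Uniformly in $\mathcal E$, $\mathbb E_z|O_z-\bar O|=o(\bar O)$, where $\bar O=\sigma^2(1-\eta)/(2d)$.*

*(b) In $\mathcal I$, $\rho_1\mathbb E_zO_z\le N^{3/2+o(1)}$. The quantity $\rho_1\mathbb E_z\sqrt{O_z}$ is at most $N^{5/4+o(1)}$ in $\mathcal B$, and at most $CN^{3/2}$ for $|z|\le3$.*

*(c) W.h.p., the sum of $\|\Pi_\lambda v\|$ over the real eigenvalues is at most $N$. Over the real eigenvalues in $\mathcal B$ it is at most $N^{-1/8+o(1)}$.*

### 3.3. Reduction to a random energy model

*Angles between modes.* Cut $\mathcal I\cup\mathcal E$ into strips $ky_0\le y<(k+1)y_0$. By Lemma 1(b), a strip contains on average at most $N^{\gamma+o(1)}$ eigenvalues. Since $\rho_1\le CN^{1-2\gamma}$ in $\mathcal E$, at most $N^{-\gamma+o(1)}$ of these lie in $\mathcal E$ on average.

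Lemma 1(c) bounds the factorial moments of both counts by constants times the powers of these means. A union bound then shows that, w.h.p., every strip has at most $N^{2\gamma}$ eigenvalues and at most $\lceil2/\gamma\rceil$ in $\mathcal E$.

For $\lambda\in\mathcal E$, let $r_\lambda$ be the sum of $|R_\lambda^\dagger R_{\lambda'}|$ over $\lambda'\ne\lambda$ in $\mathcal E\cup\bar{\mathcal E}$. Call $\lambda$ *crowded* if its own strip or an adjacent one contains another eigenvalue of $\mathcal E$. By Lemma 2, an eigenvalue $j\ge2$ strips away contributes at most $N^{-\gamma}\ln N/(j-1)$. Hence $r_\lambda\le C$, and $r_\lambda\le CN^{-\gamma}\ln^2N$ unless $\lambda$ is crowded. The same bounds hold for the left eigenvectors. The corresponding sums in $\mathcal I$ are at most $CN^{2\gamma}$.

The norm of a Gram matrix is at most its largest absolute row sum. Therefore, for all coefficients with $|c_{\bar\lambda}|=|c_\lambda|$,
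$$\Big\|\sum_\lambda c_\lambda R_\lambda\Big\|\le\mathcal N(c):=\sum_{\mathcal F\cup\mathcal A}|c_\lambda|+CN^\gamma\Big(\sum_{\mathcal I}|c_\lambda|^2\Big)^{1/2}+C\Big(\sum_{\mathcal E}|c_\lambda|^2\Big)^{1/2}.\tag{8}$$

*The rightmost eigenvalues.* Define $x_N$ by $\int_{\mathcal E\cap\{x>x_N\}}\rho_1=1$. By (7), the mean number of eigenvalues of $\mathcal E$ with $X>sd_*$ is $N^{(1-s^2)/4+o(1)}$ for fixed $s\geq\epsilon$. Thus $d_N:=x_N-1-\eta\sim d_*$. Put
$$\xi=2t_*(x-x_N),\qquad \omega_*=\sqrt{2\kappa t_*}\,y,\qquad q=\xi+\omega_*^2/2 .$$
Then $d=d_N+q/(2t_*)+O(\Delta^2)$. Up to a factor $1+o(1)$, (7) is proportional to $d^{-1}\exp[-q(d+d_N)/(2d_*)]$. The intensity $\tilde\rho$ in the variables $(\xi,\omega_*)$ therefore satisfies
$$\tilde\rho\to\sqrt{2/\pi}\;e^{-q},\qquad \tilde\rho\le Ce^{-q+o(1)|q|}.\tag{9}$$
The prefactor is fixed by the definition of $x_N$ and dominated convergence.

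Fix a large $M$ and let $\mathcal E_M=\mathcal E\cap\{\xi\le M\}$. Let $\Omega_M$ be the event that $\mathcal E\setminus\mathcal E_M$ contains no eigenvalue. By (9), it fails with probability at most $Ce^{-M/2}$. We let $M\to\infty$ after $N\to\infty$.

*The dominant weights.* Define
$$f(z)=e^{2t_wX}\bar O(z)/N,\qquad Z=\int_{\mathcal E_M}f\rho_1 .$$
With $s=d/d_*$, equation (7) gives
$$f\rho_1=N^{\frac12+\frac{t_w}{2t_*}s-\frac{s^2}{4}+o(1)}\,e^{-\kappa t_wy^2}.\tag{10}$$
Integrating over $s$ just below $b$ and over $y\lesssim t_w^{-1/2}$ gives
$$Z\ge N^{-\frac14+\frac{\beta b}2-\frac{b^2}4-o(1)}\ge N^{-\frac14+\frac{\beta b}{4}-o(1)}.\tag{11}$$

The other regions are negligible on this scale. We use Lemma 3 and Markov's inequality.

- In $\mathcal F$, the sum of $\|\Pi_\lambda v\|$ is w.h.p. at most $N^2$, while $e^{-t_w\Delta}$ is smaller than any power of $N$.
- In $\mathcal A$, Lemma 1(a) gives $e^{t_wX}\le N^{\beta b/16+o(1)}$. The non-real eigenvalues contribute $N^{-1/4+\gamma+o(1)}$ to $\sum\|\Pi_\lambda v\|$, and the real ones $N^{-1/8+o(1)}$. Hence $(\sum_{\mathcal A}a_\lambda)^2\le N^{-1/4+\beta b/8+o(1)}$.
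- In $\mathcal I$, we get $N^{2\gamma}\sum_{\mathcal I}a_\lambda^2\le N^{-1/4+\beta b/8+2\gamma+o(1)}$, where $2\gamma=b^2/64$.

By (11), the first two terms of $\mathcal N(a)$ are $o(\sqrt Z)$ in probability.

In $\mathcal E_M$, Lemma 3(a) gives
$$\mathbb E\sum_{\mathcal E_M}\big|a_\lambda^2-f(\lambda)|g_\lambda|^2\big|=o(Z).\tag{12}$$
By Lemma 1(c), the mean of $\sum f(\lambda)$ over crowded eigenvalues is at most $N^{-\gamma+o(1)}Z$. The off-diagonal terms of a scalar product are bounded by $C\sum a_\lambda^2r_\lambda$, so they are $o(Z)$ in probability.

Finally, for $\tau=O(\sqrt{t_*})$ we have $\tau\Delta\to0$. During such a time the amplitudes in $\mathcal B$ change only by factors $1+o(1)$, and those in $\mathcal F$ decrease. We conclude that, on $\Omega_M$ and uniformly in $0\le\tau,\tau'\le C\sqrt{t_*}$,
$$\frac{\phi(t_w+\tau)\cdot\phi(t_w+\tau')}{2Z}=\frac1Z\sum_{\lambda\in\mathcal E_M}f(\lambda)|g_\lambda|^2\cos[y_\lambda(\tau-\tau')]+o(1)\tag{13}$$
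in probability.

Introduce the random measure
$$\nu_N=Z^{-1}\sum_{\lambda\in\mathcal E_M}f(\lambda)|g_\lambda|^2\,\delta_{\omega_\lambda},\qquad \omega_\lambda=y_\lambda\sqrt{2\kappa\min(t_w,t_*)} .$$
Its mean total mass is one. Provided the mass stays away from zero in probability, (13) gives
$$C_N(t_w+\tau,t_w)=\frac{\int\cos(\omega u)\,\nu_N(d\omega)}{\int\nu_N(d\omega)}+o(1).\tag{14}$$
Weak convergence of probability measures implies locally uniform convergence of their Fourier transforms. It thus remains to find the weak limit of $\nu_N$.

## 4. Results

### 4.1. Regime $0<\beta\le1$

We first compute the mean of $\nu_N$. By (10) and (11), the probability measure $f\rho_1/Z$ concentrates on $d=(\beta+o(1))d_*$ and $y^2=o(d_*)$. It therefore concentrates on $X=(\beta+o(1))d_*$. At such a fixed $X$, its dependence on $y$ is
$$d^{-2}\exp\left[-\frac{2N}{\sigma^2}\Big(\kappa Xy^2+\frac{\kappa^2y^4}{4}\Big)\right],\qquad \frac{2NX}{\sigma^2}\sim t_w .$$
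The quartic term vanishes on the scale $y\sim t_w^{-1/2}$. Hence $\mathbb E\nu_N$ converges to the law of $|\omega_1|$.

No single mode matters. Indeed, $f/f(x_N)\to e^{\beta\xi}$ locally uniformly, and $\int_{-\infty}^Me^{(\beta-1)\xi}d\xi=\infty$. Fatou's lemma and (9) give $Z/f(x_N)\to\infty$. Since $f\le C_Mf(x_N)$ in $\mathcal E_M$, we get $\max_{\mathcal E_M}f/Z\to0$.

Let $F$ be continuous with compact support in $(0,\infty)$. Given $J$,
$$\mathrm{Cov}(|g_\lambda|^2,|g_{\lambda'}|^2)=|L_\lambda^\dagger L_{\lambda'}|^2+|L_\lambda^\dagger L_{\bar\lambda'}|^2 .$$
These covariances have bounded row sums. The conditional variance of $\int F\,d\nu_N$ is therefore at most $CZ^{-2}\max f\sum f(\lambda)$, which tends to zero in probability.

The variance of the conditional mean is at most
$$\frac{C\max f}{Z}+\frac{C}{Z^2}\iint f(z)f(z')\,\big|\rho_2(z,z')-\rho_1(z)\rho_1(z')\big|,$$
where both frequencies lie in the support of $F$. By Lemma 1(c), the ratio $\rho_2/(\rho_1\rho_1)$ is bounded there and tends to one when $|y-y'|\ge y_0$. The remaining pairs have vanishing mass, because the limit of $\mathbb E\nu_N$ has no atoms. This variance also tends to zero.

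Thus $\nu_N$ converges in probability to the law of $|\omega_1|$, and (14) gives $e^{-u^2/2}$.

### 4.2. Regime $1<\beta<\infty$

By (9) and Lemma 1(c), all factorial moment measures of the points $(\xi_\lambda,\omega_\lambda)$ converge on compact subsets of $\mathbb R\times(0,\infty)$. The points therefore converge to a Poisson process with intensity $\sqrt{2/\pi}\,e^{-\xi-\omega^2/2}$.

The eigenvalues in such a compact set, together with their conjugates, are separated by distances of order $t_*^{-1/2}$ in probability. By Lemma 2, their $g_\lambda$ converge to independent standard complex Gaussians, independent of the positions. The variables $|g_\lambda|^2$ converge to independent unit exponentials $E_j$.

Since $\beta>1$, the bound in (9) makes $e^{t_w\xi/t_*}\tilde\rho$ uniformly integrable on $\xi\le M$. Thus $Z/f(x_N)$ has a finite positive limit, and eigenvalues outside a large compact set carry little mean weight. It follows that $\nu_N$ converges in law to a constant multiple of
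$$\sum_{\xi_j\le M}e^{\beta\xi_j}E_j\,\delta_{|\omega_j|}.$$

Now let $M\to\infty$. The masses $e^{\beta\xi_j}E_j$ form a Poisson process, independent of the frequencies. The mean number of masses above $m$ is $\Gamma(1+1/\beta)\,m^{-1/\beta}$. In decreasing order they are therefore a constant times $\Gamma_j^{-\beta}$. Equation (14) gives the second line of (5).

### 4.3. Regime $\beta=\infty$

Apply the preceding results at the reference time $t_1=2t_*$. By Lemma 1(a) and the Poisson limit, the rightmost eigenvalues are w.h.p. a pair $\lambda_1,\bar\lambda_1$, with $\lambda_1=x_1+iy_1\in\mathcal E$. Let $x_2$ be the largest real part among the other eigenvalues. Then:

- $t_*(x_1-x_2)$ converges in law to a strictly positive variable;
- $\sqrt{2\kappa t_*}\,y_1$ converges in law to $|\omega_1|$;
- $\mathcal N(a)/a_{\lambda_1}$, evaluated at $t_1$, is tight, by (12) and section 4.2.

The function $\mathcal N$ is homogeneous and increasing in the moduli of the coefficients. For every $t\ge t_1$, the norm of the sum of all other modes, divided by the amplitude of $\lambda_1$, is therefore at most
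$$e^{-(t-t_1)(x_1-x_2)}\,\mathcal N(a)/a_{\lambda_1}.$$
This tends to zero uniformly in $t\ge t_w$ when $t_w/t_*\to\infty$. It also tends to zero when $t\to\infty$ at fixed $N$.

Hence $S(t)$ approaches the normalisation of $\mathrm{Re}(g_{\lambda_1}e^{iy_1t}R_{\lambda_1})$. This vector runs around a great circle with period $2\pi/y_1$. Lemma 2 gives $R_{\bar\lambda_1}^\dagger R_{\lambda_1}\to0$, so the motion is asymptotically uniform and $C_N=\cos(y_1\tau)+o(1)$. This completes the proof of the theorem. ∎

### 4.4. Sample fluctuations and response

The Poisson–Dirichlet weights satisfy $\mathbb E\sum_j\pi_j^2=1-1/\beta$ [17]. Since $|C_N|\le1$, the theorem gives
$$\mathbb E\,C_N\to e^{-u^2/2},\qquad \mathrm{Var}\,C_N\to\frac12\Big(1-\frac1\beta\Big)_+\big(1-e^{-u^2}\big)^2.\tag{15}$$
The averaged correlation is thus the Gaussian (4), with $t_w$ replaced by $\min(t_w,t_*)$. For $\beta>1$ its decay comes entirely from dephasing between samples.

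The response at fixed $\tau$ does not detect the transition. Linearising (1) gives
$$G_N(t_w+\tau,t_w)=e^{-(1+\eta)\tau}\frac{\|\phi(t_w)\|}{\|\phi(t_w+\tau)\|}\Big[\frac1N\mathrm{Tr}\,e^{\tau J}+O(1/N)\Big].$$
The ratio of norms tends to one, by (13) and section 4.3. With the large-$N$ value of the trace [9], we obtain $G_N\to e^{-(1+\eta)\tau}I_1(2\sqrt\eta\,\tau)/(\sqrt\eta\,\tau)$ for every $\beta\in(0,\infty]$.

## 5. Summary and discussion

We have found the time at which the infinite-size scaling of the non-reciprocal spherical model ends, and the law that replaces it. The Gaussian form (4) holds at every positive fraction of $t_*$, up to and including $t_*$. Beyond that time a few complex modes carry most of the norm, and eventually one pair carries all of it.

Unlike the symmetric model, the system does not settle into a fixed point. The fixed points of (1) are the real eigenvectors, and w.h.p. all of them are unstable, since their eigenvalues lie to the left of $\lambda_1$. The final oscillations also differ from those of [9]. They are undamped, their period grows with $N$, and they occur for both signs of $\eta$.

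Our proof uses the Gaussian ensemble (2) with even $N$ and fixed $\eta$. It gives no convergence rate, and it does not treat waiting times that grow with $N$ while $t_w/t_*\to0$. We expect (4) to hold there as well. Natural extensions are non-Gaussian couplings, weak thermal noise, and the crossover to the symmetric model as $\eta\to1$.

## Appendix A. Statistics of the eigenvalues

Define $p_0=1$, $p_1=z$ and $p_{k+1}=zp_k-\eta(k/N)p_{k-1}$. With $Q=x^2/(1+\eta)+y^2/(1-\eta)$, put
$$\psi_k(z)=\sqrt{N^k/k!}\;p_k(z)e^{-NQ/2},\qquad P_n(z,z')=\sum_{k=0}^n\frac{1-\eta^{n-k+1}}{1-\eta}\,\psi_k(z)\psi_k(z').$$
The coefficients are positive and of order one, so $P_n(z):=P_n(z,\bar z)\asymp\sum_{k\le n}|\psi_k|^2$.

We use three exact formulas from [18,19]. All are analytic in $\eta\in(-1,1)$. First, an $n\times n$ matrix $J_n$ with covariances (2) satisfies
$$\mathbb E|\det(z-J_n)|^2=n!\,N^{-n}e^{NQ}P_n(z).\tag{A1}$$
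Second, for even $N$ and $(\zeta_1,\dots,\zeta_{2k})=(z_1,\bar z_1,\dots,z_k,\bar z_k)$,
$$\rho_k=\mathrm{Pf}\,[D(\zeta_i,\zeta_j)],\qquad D(z,z')=\frac{N^{3/2}(z-z')}{i\sqrt{2\pi}\,(1+\eta)}\,\chi(z)\chi(z')P_{N-2}(z,z'),\tag{A2}$$
where $\chi^2=e^{2Ny^2/\sigma^2}\mathrm{erfc}(\sqrt{2N}|y|/\sigma)$. Third, the density of real eigenvalues is
$$\rho_{\mathbb R}(x)=\sqrt{\frac N{2\pi}}\Big[\sum_{k\le N-2}\psi_k(x)^2+\frac{\sqrt{N(N-1)}}{1+\eta}\,\psi_{N-1}(x)\int_0^x\psi_{N-2}\Big].\tag{A3}$$

*Global bounds.* Mehler's formula reads
$$\sum_ks^k|\psi_k|^2=\frac{1}{\sqrt{1-\eta^2s^2}}\exp N\Big[\frac{sx^2}{1+\eta s}+\frac{sy^2}{1-\eta s}-Q\Big].$$
Thus $\sigma|\psi_k|^2$ is a probability distribution in $k$. Chernoff's bound gives, for $|z|\le3$ and $0\le m\le N$,
$$\sum_{|k-N\varrho|\ge m}|\psi_k|^2\le Ce^{-cm^2/N}.\tag{A4}$$
Together with (A2), this implies
$$P_n\le C,\qquad \sum_{j<N}P_j\le C\big[N(1-\varrho)_++\sqrt N\big],\qquad \rho_1\le CN\min(1,\sqrt Ny)P_{N-2}.\tag{A5}$$

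*Estimates in $\mathcal B$.* Let $w(z)=(z+\sqrt{z^2-4\eta})/2$, so that $|w|=1$ on the boundary of the ellipse. The ratio $p_k/p_{k-1}$ evolves under the map $r\mapsto z-\eta k/(Nr)$, starting from $z$. This map has the fixed point $(z+\sqrt{z^2-4\eta k/N})/2$, which moves by $O(1/N)$ per step. The derivative at the fixed point has modulus at most $|\eta|+o(1)$. Induction gives
$$\psi_k/\psi_{k-1}=w\big(z\sqrt{N/k}\big)\,[1+O(1/N)],\qquad 1\le k\le N+\sqrt N\ln^3N.\tag{A6}$$

For $|k-N|\le\sqrt N\ln^3N$, Taylor expansion gives
$$\ln\big|w(z\sqrt{N/k})\big|^2=\frac{1+\eta}{1-\eta}\Big(\varrho-\frac kN\Big)+O(N^{-1}\ln^6N).$$
Summing over $k$ shows that $|\psi_k|^2$ is, up to a factor $1+o(1)$, a Gaussian in $k$ with mean $N\varrho$ and variance $N(1-\eta)/(1+\eta)$. Its normalisation follows from (A4). In particular, for $n=N-O(1)$,
$$|\psi_n|^2\sim cN^{-1/2}e^{-2Nd^2/\sigma^2}.\tag{A7}$$

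Now let $d\ge\epsilon d_*$, so that $\ln|w|^2\sim2d/(1-\eta)$. The level sets of $|w|$ are confocal ellipses, and hence $|w(z\sqrt{N/k})|\ge|w(z)|$ for $k\le N$. By (A6),
$$|\psi_{k-j}|\le e^{-cjd}|\psi_k|,\qquad P_{n-j}\le Ce^{-cjd}P_n.\tag{A8}$$
For $j\le K/d$ with $K$ fixed, (A6) also gives $\psi_{n-j}/\psi_n=w^{-j}(1+o(1))$, since $Nd^2\to\infty$. Sum the geometric series and use (A8) for the tail. This yields $P_n\sim|\psi_n|^2/(2d)$. For two such points with $|\mathrm{Im}(z+z')|\ge y_0$, we have $|1-w(z)w(z')|\ge cy_0\gg\Delta$, and the same summation yields
$$P_n(z,z')=o\big(\sqrt{P_n(z)P_n(z')}\big).\tag{A9}$$

*Proof of Lemma 1.* Part (b) follows from (A2), (A5), (A7) and $P_n\sim|\psi_n|^2/(2d)$. We also use $\chi^2\sim\sigma/(\sqrt{2\pi N}\,y)$ for $y\ge y_0$.

For (c), note that $|\zeta_i-\zeta_j|\le C_K\sqrt{|y_iy_j|}$, because $\Delta\ll y_0$. The Cauchy–Schwarz inequality bounds each entry of the Pfaffian by $C_K$ times the geometric mean of the two densities. This proves the upper bound. By (A9), the entries between distinct separated points are of smaller order, which proves the factorisation.

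For (a), the norms of the symmetric and antisymmetric parts give $\|J\|\le2\sqrt2+o(1)$ w.h.p. Equations (A4) and (A5) exclude non-real eigenvalues with $d>\Delta$. The mean number of non-real eigenvalues in $\mathcal A$ with $d>\epsilon d_*$ is at most $N^{1-2\gamma+o(1)}\Delta y_0\to0$.

For the real eigenvalues, note that $\psi_{N-2}>0$ on $[1+\eta,\infty)$. For even $k$, a Gaussian integration gives
$$\int_0^\infty\psi_k=\frac12\sqrt{\frac{2\pi(1+\eta)}N}\,\frac{(k-1)!!}{\sqrt{k!}} .$$
Thus (A3) gives $\rho_{\mathbb R}\le C\sqrt N\,(P_{N-2}+N^{1/4}\psi_{N-1})$ for $x\ge1+\eta$. By (A7) and (A4), its integral over $\{d>\epsilon d_*\}\cap[1+\eta,3]$ is at most $N^{-\gamma+o(1)}$. ∎

## Appendix B. Statistics of the eigenvectors

### B.1. Schur form and proof of Lemma 2

The density of $J$ is that of a real Ginibre matrix of variance $\sigma^2/N$, multiplied by $\exp[N\eta\,\mathrm{Tr}J^2/(2\sigma^2)]$. The latter factor depends only on the eigenvalues. Edelman's change of variables [20] therefore gives the following facts.

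(i) Given the eigenvalues, and for any prescribed order of the blocks, the entries above the diagonal blocks of the real Schur form are independent $N(0,\sigma^2/N)$ variables.

(ii) The $2\times2$ block $T$ of a non-real pair is unitarily equivalent to $\begin{pmatrix}\lambda&\delta\\0&\bar\lambda\end{pmatrix}$. Given the eigenvalues, $\delta\ge0$ has density proportional to $\delta(\delta^2+4y^2)^{-1/2}e^{-N\delta^2/(2\sigma^2)}$. It is thus stochastically dominated by a Rayleigh variable of scale $\sigma/\sqrt N$.

(iii) Under $\mathbb E_z$, the matrix $J$ is orthogonally equivalent to $\begin{pmatrix}T&B\\0&J'\end{pmatrix}$, with $\delta$, $B$ and $J'$ independent. The entries of $B$ are independent $N(0,\sigma^2/N)$. The law of $J'$ is that of $J_{N-2}$ reweighted by $|\det(z-J')|^2$.

To prove Lemma 2, put the block of $\lambda$ first and that of $\lambda'$ second. Let $B_{12}$ be the $2\times2$ block joining them, with $B_{12}=0$ if $\lambda'=\bar\lambda$. Then
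$$|\lambda'-\lambda|\,|R_\lambda^\dagger R_{\lambda'}|=|R_\lambda^\dagger(J-\lambda)R_{\lambda'}|\le\delta+\|B_{12}\|.$$
The right side exceeds $N^{-1/2}\ln N$ with probability at most $Ce^{-c\ln^2N}$. A union bound over pairs gives the claim. For left eigenvectors, use that $J^T$ has the same law as $J$. ∎

### B.2. Hessenberg form and proof of Lemma 3(a,b)

We use the Householder reduction of Gaussian matrices [21]. Index coordinates from $0$. Orthogonal transformations fixing $e_0$ bring $J_n$ to an upper Hessenberg matrix $H$. At each step, the part of the current row to the right of the diagonal is $\eta$ times the corresponding column, plus an independent Gaussian vector. The remaining block is again elliptic. Hence
$$H_{j+1,j}=h_j,\qquad H_{jk}=\eta h_j\delta_{k,j+1}+U_{jk}\quad(k\ge j).$$
All these variables are independent. Each $Nh_j^2$ is chi-squared with $n-1-j$ degrees of freedom. Each $U_{jk}$ is centred Gaussian, with variance $\sigma^2/N$ for $k>j$ and $(1+\eta)/N$ for $k=j$.

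Let $q_j(z)$ be the characteristic polynomial of the block of $H$ with indices $\ge j$, and put $q_n=1$. Define $Y_j=h_0\cdots h_{j-1}q_{j+1}$. This depends on $U$ only through rows with index greater than $j$. Cramer's rule and (A1) give
$$(z-H)Y=q_0e_0,\qquad \frac{\mathbb E|Y_j|^2}{\mathbb E|q_0|^2}=\frac Nn\,\frac{P_{n-1-j}}{P_n}.\tag{B1}$$

*Mean overlap.* Take $n=N-2$. As in the calculation of mean overlaps in [22], we read off the left eigenvector from (iii). It is $(l^T,\,l^TB(z-J')^{-1})$, where $l$ is the left eigenvector of $T$ dual to its unit right eigenvector. Thus
$$O_z=\Big(1+\frac{\delta^2}{4y^2}\Big)\big(1+\zeta^\dagger\mathsf M\zeta\big),\qquad \zeta=\frac{B^Tl}{\|l\|},\qquad \mathsf M=\mathcal R^\dagger\mathcal R,\qquad \mathcal R=(z-J'^T)^{-1}.\tag{B2}$$
The law of $J'$ is invariant under transposition and orthogonal conjugation. By (B1),
$$\mathbb E_z\,\zeta^\dagger\mathsf M\zeta=\frac{\sigma^2n}{N}\,\mathbb E_z\|\mathcal Re_0\|^2=\sigma^2\sum_{j<n}\frac{P_j}{P_n}.$$
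Part (b) now follows from (A5), the bound $\mathbb E\delta^2\le C/N$, and Jensen's inequality. Near the real axis, the factor $\min(1,\sqrt Ny)$ in (A5) compensates the mean of $\sqrt{1+\delta^2/4y^2}$.

*Concentration.* Let $z\in\mathcal E$, and put $\mu=1/(|w|^2-1)\sim(1-\eta)/(2d)$. We compare $H$ with the operator $(A\varphi)_j=\varphi_{j-1}+\eta\varphi_{j+1}$ on $\ell^2(\mathbb N_0)$, where $\varphi_{-1}=0$. Write $\hat\varphi(s)=\sum_j\varphi_js^j$ and $\mathcal R_A=(z-A)^{-1}$. Solving the recursion gives
$$\widehat{\mathcal R_A\varphi}(s)=\frac{\hat\varphi(s)-\eta\,\hat\varphi(\eta/w)/(ws)}{(w-s)\,(1-\eta/(ws))}.$$
Parseval's identity yields
$$\|\mathcal R_Ae_0\|^2=\mu,\qquad \|\mathcal R_Ae_j\|^2\le C\mu,\qquad \|\mathcal R_A\|\le C\mu .$$

Extend $H$ and $Y$ by zeros, with $h_{n-1}=0$. Then (B1) becomes
$$Y-q_0\mathcal R_Ae_0=\mathcal R_A(UY+Y'),\qquad Y'_j=(h_{j-1}-1)Y_{j-1}+\eta(h_j-1)Y_{j+1}.$$
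By (A8) and (B1), $\mathbb E|Y_j|^2\le Ce^{-cj/\mu}\,\mathbb E|q_0|^2$.

The components $(UY)_j$ are martingale differences when the rows of $U$ are revealed from the bottom. They are therefore orthogonal, and
$$\mathbb E\|\mathcal R_AUY\|^2\le\frac{C\mu}{N}\sum_j(j+1)\,\mathbb E|Y_j|^2\le\frac{C\mu^3}{N}\,\mathbb E|q_0|^2 .$$
In $Y'$, the variable $h_{j-1}$ is independent of $Y_{j-1}$, and $h_j$ enters $Y_{j+1}$ only as a factor. The chi-squared moments give
$$\mathbb E\|\mathcal R_AY'\|^2\le C\mu^2\sum_j\Big(\frac1N+\frac{j^2}{N^2}\Big)\mathbb E|Y_j|^2\le\frac{C\mu^3}{N}\,\mathbb E|q_0|^2 .$$

The reweighting in (iii) is by $|q_0|^2$. Under it, the vector $Y/q_0$ is thus within mean square distance $C\mu^3/N$ of $\mathcal R_Ae_0$. Since $\mu^2/N\le C/\ln N$, we obtain
$$\mathbb E_z\big|\,\|\mathcal Re_0\|^2-\mu\big|=o(\mu).$$
By orthogonal invariance, a real Gaussian vector $\zeta_0$ with covariance $\sigma^2I/N$ then satisfies $\mathbb E_z|\zeta_0^T\mathsf M\zeta_0-\sigma^2\mu|=o(\mu)$.

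It remains to pass from $\zeta_0$ to $\zeta$. Given $\mathsf M$, the two quadratic forms have the same mean. The form in $\zeta_0$ has variance $2(\sigma^2/N)^2\|\mathrm{Re}\,\mathsf M\|_F^2$, and the form in $\zeta$ has variance at most $2(\sigma^2/N)^2\|\mathsf M\|_F^2$. Positivity of $\mathsf M$ gives $\|\mathsf M\|_F^2\le2\|\mathrm{Re}\,\mathsf M\|_F^2$. The $L^1$ and $L^2$ norms of a Gaussian polynomial of degree two are comparable, so
$$\mathbb E_z|\zeta^\dagger\mathsf M\zeta-\sigma^2\mu|\le C\,\mathbb E_z|\zeta_0^T\mathsf M\zeta_0-\sigma^2\mu|=o(\mu).$$
Finally, $\mathbb E\delta^2/y^2\to0$ in $\mathcal E$. Part (a) follows from (B2). ∎

### B.3. Real eigenvalues and proof of Lemma 3(c)

We bound the projectors by Gaussian anticoncentration, in the spirit of [23]. Take $n=N$. By orthogonal invariance and $\|v\|\to1$, we may replace $v$ by $e_0$. From (B1), $\Pi_\lambda e_0=Y(\lambda)/q_0'(\lambda)$. The weighted Rice formula [24] gives, for an interval $I$,
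$$\mathbb E\sum_{\lambda\in I}\|\Pi_\lambda e_0\|=\int_I\mathbb E\big[\|Y(x)\|\,\delta(q_0(x))\big]\,dx,\tag{B3}$$
where $\delta(\cdot)$ is now the Dirac distribution. Given everything except row $0$ of $U$, the vector $Y$ is fixed and $q_0$ is Gaussian with variance at least $c\|Y\|^2/N$. The integrand is thus at most $C\sqrt N$. This proves the first claim.

For real $x\in\mathcal B$ we use more rows. Let $\ell=\lfloor N^{1/4}\rfloor$, and let $H_\ell$ and $A_\ell$ be the upper left $\ell\times\ell$ blocks of $H$ and $A$. We restrict to the event $\|H_\ell-A_\ell\|\le C\sqrt{\ell/N}$, $h_{\ell-1}\le2$, which holds w.h.p.

The determinants
$$D_k=\det(x-A_k)=\frac{w^{k+1}-(\eta/w)^{k+1}}{w-\eta/w}$$
are positive and of order one for $k\le\ell$. The $(j,k)$ entry of $(x-A_\ell)^{-1}$ is $D_kD_{\ell-1-j}/D_\ell$ for $j\ge k$, and $\eta^{k-j}D_jD_{\ell-1-k}/D_\ell$ for $j<k$.

Let $\mathcal R_\ell=(x-H_\ell)^{-1}$, and denote its last row by $\alpha^T$. Since $\ell^{3/2}/\sqrt N\to0$, the resolvent identity gives
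$$\|\mathcal R_\ell\|\le C\ell,\qquad \|\mathcal R_\ell e_{\ell-1}\|\le C,\qquad \|\alpha\|\ge c\sqrt\ell,\qquad |\alpha_0|\le C.$$

Split $Y=(Y^{(1)},Y^{(2)})$ after $\ell$ components. Let $U'$ be the block of $U$ with rows $<\ell$ and columns $\ge\ell$, and condition on all other variables. This fixes $Y^{(2)}$ and $Y_{\ell-1}$. The first $\ell$ rows of (B1) read
$$Y^{(1)}=\mathcal R_\ell\Big(q_0e_0+\eta h_{\ell-1}Y_\ell\,e_{\ell-1}+\frac{\sigma\|Y^{(2)}\|}{\sqrt N}\,\Xi\Big),$$
where $\Xi$, which is proportional to $U'Y^{(2)}$, is a standard Gaussian vector in $\mathbb R^\ell$.

The last component of this equation shows that $q_0$ is an affine function of $\alpha^T\Xi$. Its standard deviation is
$$\varsigma=\frac{\sigma\|Y^{(2)}\|\,\|\alpha\|}{\sqrt N\,|\alpha_0|}\ge c\sqrt{\ell/N}\,\|Y^{(2)}\| .$$
When $q_0=0$, the same equation gives $\|Y\|\le C\|Y^{(2)}\|(1+\ell N^{-1/2}\|\Xi\|)$. Moreover, $\mathbb E\,\delta(q_0)\le1/\varsigma$ and $\mathbb E[\|\Xi\|\delta(q_0)]\le C\sqrt\ell/\varsigma$.

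The restricted integrand of (B3) is therefore at most $C\sqrt{N/\ell}\le CN^{3/8}$. The interval $\mathcal B\cap\mathbb R$ has length at most $2\Delta$, and Markov's inequality proves the second claim. ∎
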